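\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\def\C{{\bf C}}
\def\Q{{\bf Q}}
\def\P{{\bf P}}
\def\cE{{\cal E}}
\def\cK{{\cal K}}
\def\cL{{\cal L}}
\def\cN{{\cal N}}
\def\fb{{\mathfrak b}}
\def\pl{\partial}
\def\ord{{\rm ord}}
\def\lct{{\rm lct}}
\def\vol{{\rm vol}}
\def\dv{{\rm div}}
\def\Sym{{\rm Sym}}
\def\Spec{{\rm Spec}\,}
\newcommand{\state}[2]{\medskip\noindent{\bf #1.} {\it #2}\medskip}

\title{The Mabuchi Energy and the Ricci Curvature\\ of a Complete Intersection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction.}

Let $M\subset\P^N$ be a smooth complete intersection of $s$ hypersurfaces of degrees $d_1,\dots,d_s\geq2$. Write $n=N-s$ and $r=N+1-\sum d_i$, so that $c_1(M)=rH$, with $H$ the hyperplane class. When $r\leq0$, the theorems of Yau and Aubin provide a K\"ahler-Einstein metric, and the Mabuchi K-energy is bounded below. When $r>0$, the same is conjectured for every smooth $M$, and $M$ is expected to be K-stable unless it is a quadric (see \cite{CDG}, Conjectures 1.1 and 1.2).

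\medskip

Phong and Sturm (\cite{PS}, Theorem 6) expressed the K-energy of $M$ along the orbit of $SL(N+1)$ in terms of a degenerate norm of the defining polynomials. Paul \cite{Paul} later found a formula for all smooth linearly normal varieties. These results are identities on a finite-dimensional family of metrics. They do not by themselves say how negative the K-energy can become.

\medskip

The conjecture is known for intersections of two quadrics \cite{AGP}, for $r=1$ and $n\geq10s$ \cite{Zh}, and for $r=1$ when $M$ is a hypersurface in a quadric \cite{Hu}. For hypersurfaces in $\P^{n+1}$ it is known when $r\leq2$ or $n\geq r^3$ \cite{Fu,AZ1,AZ2}. The recent work of Liu and Xu \cite{LiuXu} covers degree at most four and the range $n\geq 2r-4$, and describes the earlier proofs for cubics. Campo, DeVleming and Duarte Guerreiro \cite{CDG} have proved the conjecture for a general member of each multidegree.

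\medskip

In this paper we prove a lower bound for the K-energy which holds for {\it every} smooth Fano complete intersection, and on {\it all} K\"ahler potentials. In terms of the greatest Ricci lower bound
$$
R(M)=\sup\{t:\ Ric(\omega)>t\omega\ \hbox{ for some K\"ahler form }\omega\in c_1(M)\},
$$
our main result (Theorem 1) gives
\begin{equation}\label{intro}
R(M)\ \geq\ {n+1\over n+1+2\sum_i(1-1/d_i)}.
\end{equation}
The conjecture predicts $R(M)=1$. The right side of (\ref{intro}) is always greater than $1/2$, and it tends to $1$, uniformly in the degrees, as $s/n\to0$. We know of no earlier positive lower bound for $R(M)$ which is uniform over all smooth Fano complete intersections. We do not prove the conjecture itself. The case which escapes our method is described in the last remark of the paper.

\medskip

The paper is organized as follows. Section 2 contains the statement. It also attaches to a K-unstable $M$ its optimal degeneration, on which the leading terms of the vector fields of $M$ span a foliation of some rank $k$. In Section 3 we extend the destabilizing valuation to $\P^N$ (Theorem 2). The semistability of $\P^N$ then bounds $k$ from above. In Section 4 we show that a foliation of small rank is too positive to occur (Theorem 3). This bounds $k$ from below, and comparing the two bounds gives Theorem 1.

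\medskip

Several ingredients come from elsewhere. Bases compatible with two filtrations are used as in Abban-Zhuang \cite{AZ1}. Restricting twisted vector fields to subvarieties is in the spirit of Ein \cite{Ein}. The limit of the hyperplane system is studied by means of slopes in \cite{LiuXu}. The estimates in \S4.3 follow the orthogonality argument of \cite{BDPP,BFJ}, and slopes on Fujita approximations also appear in \cite{SS}.

\section{A lower bound for the Mabuchi energy.}

\subsection{Statement.}

From now on $r>0$. Let $\omega\in c_1(H)$ be a K\"ahler form, let $V=\int_M\omega^n$, and let $P(M,\omega)$ be the space of $\phi$ with $\omega_\phi=\omega+{\sqrt{-1}\over2\pi}\pl\bar\pl\phi>0$. We normalize Ricci forms to lie in $c_1(M)$. Put
$$
I_\omega(\phi)={1\over V}\int_M\phi\,(\omega^n-\omega_\phi^n),\qquad
J_\omega(\phi)=\int_0^1 I_\omega(u\phi)\,{du\over u}.
$$
Up to a bounded term, the K-energy $\nu_\omega(\phi)$ equals
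$$
{1\over V}\int_M\log{\omega_\phi^n\over\omega^n}\ \omega_\phi^n-r\,(I_\omega-J_\omega)(\phi).
$$
Let $\delta=\delta(M,H)$ be the stability threshold of \cite{FO,BJ}, whose definition is recalled in \S2.2. The manifold $M$ is K-semistable exactly when $\delta\geq r$. Set
\begin{equation}\label{t0}
\gamma=\sum_{i=1}^s\Big(1-{1\over d_i}\Big),\qquad
t_0=\max\Big\{{(n+1)\,r\over n+1+2\gamma},\ {(n+1)(r-1)\over n+\gamma}\Big\}.
\end{equation}
Note that $0<t_0<r$.

\state{Theorem 1}{Every smooth Fano complete intersection $M$ satisfies $\delta(M,H)\geq t_0$. Consequently, for each $0<t<t_0$ there is a constant $C$ such that
\begin{equation}\label{main}
\nu_\omega(\phi)\ \geq\ -(r-t)\,(I_\omega-J_\omega)(\phi)-C\qquad\hbox{for all }\phi\in P(M,\omega),
\end{equation}
and there is a K\"ahler form $\omega_t\in c_1(H)$ with $Ric(\omega_t)=t\,\omega_t+(r-t)\,\omega$.}

Taking $\omega$ to be the Fubini-Study form and $\phi=\log(|\sigma z|^2/|z|^2)$ in (\ref{main}), we obtain in particular a lower bound for the function on $SL(N+1)$ studied in \cite{PS}.

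\state{Corollary 1}{We have $R(M)>1/2$ and $R(M)>1-2s/(n+1)$. Moreover $c_1(H)$ contains a K\"ahler form $\omega'$ with $Ric(\omega')>(r-s)\,\omega'$.}

Indeed, $R(M)\geq t_0/r$, while $\gamma<s$ and $2\gamma\leq\sum(d_i-1)\leq n$. For the last assertion we need $t_0>r-s$, which is clear if $r=1$. If $r\geq2$, then
$$
r-t_0\ \leq\ {(r-1)\,\gamma+(n+1-r+\gamma)\over (r-1)+(n+1-r+\gamma)}\ <\ s.
$$

The two consequences stated in Theorem 1 are known to hold for all $0<t<\min(\delta,r)$, by \cite{BBJ,CRZ,Sz}. It therefore suffices to prove $\delta\geq t_0$.

\subsection{Valuations on cones.}

By a {\it cone} we mean a klt variety $Y=\Spec S$, where $S=\bigoplus_{m\geq0}S_m$ with $S_0=\C$ and $S_1\neq0$, whose canonical sheaf is generated by a homogeneous form $\Omega$. A {\it valuation} on a cone is a positive rational multiple of a divisorial valuation of $\C(Y)$ which is invariant under $\C^\times$. We allow it to take negative values on $S$.

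Let $D$ be a prime divisor on a smooth variety. The {\it logarithmic order} along $D$ of a rational form, or of a rational vector field, is its order as a section of $\Omega^p(\log D)$, or of $T(-\log D)$. We write $A(\eta)$ for the logarithmic order of $\Omega$ along the valuation $\eta$. If $\eta\geq0$ on $S$, this is the log discrepancy. We also put
$$
E(\eta)=\lim_{m\to\infty}{\dim Y\over m\dim S_m}\,\max\sum_i\eta(f_i),
$$
where the maximum is over all bases $(f_i)$ of $S_m$. It is attained by any basis compatible with the filtration defined by $\eta$. Recall that any two filtrations of a finite-dimensional vector space have a common compatible basis.

We shall often use the asymptotic formula
\begin{equation}\label{count}
\sum_{a\geq1}\dim S_{m-ad}\ \sim\ {1\over d}\cdot{m\dim S_m\over\dim Y}.
\end{equation}
For example, if $\ell_1,\dots,\ell_a\in S_1$ is a regular sequence, then $S$ is free over $\C[\ell_1,\dots,\ell_a]$. Hence
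\begin{equation}\label{regular}
E(\eta)\geq\eta(\ell_1)+\cdots+\eta(\ell_a)\qquad\hbox{if }\eta\geq0\hbox{ on }S.
\end{equation}
Similarly, suppose that we adjoin variables $T_i$ of degrees $d_i$ and extend $\eta$ by giving $T_i$ the value $\tau_i$. Then $A(\eta)$ increases by $\sum\tau_i$, and $E(\eta)$ by $\sum\tau_i/d_i$.

Let $\Delta=\sum c_i\,\dv(h_i)$, with $h_i\in S$ homogeneous and $c_i>0$ rational. Define $\lambda$ by $\lambda\dim Y=\deg\Omega-\sum c_i\deg h_i$. We call $(Y,\Delta)$ {\it semistable} if it is klt and
\begin{equation}\label{ss}
A(\eta)\ \geq\ \lambda E(\eta)+\sum c_i\,\eta(h_i)\qquad\hbox{for all valuations }\eta.
\end{equation}
Adding a multiple of the degree to $\eta$ changes both sides equally, so it suffices to consider valuations centered at the vertex. By \cite{Li,LL,LX}, semistability is equivalent to K-semistability of the quotient log Fano pair. It is also equivalent to the degree valuation minimizing the normalized volume, and it can be tested on valuations invariant under a given torus of automorphisms of the graded pair. By lower semicontinuity of the normalized volume \cite{BL}, a pair with a graded $\Q$-Gorenstein degeneration to a semistable pair is itself semistable. The cone $\C^{N+1}$ is semistable, with $\lambda=1$.

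Let $P=\C[x_0,\dots,x_N]$, let $R=P/(F_1,\dots,F_s)$ be the coordinate ring of $M$, and let $X=\Spec R$. A divisorial valuation $v$ over $M$ defines a valuation on $X$ by $v(f)=v(f/\ell^m)$ for $f\in R_m$, where $\ell$ is a linear form not vanishing on the center of $v$. In this notation,
$$
\delta=(n+1)\inf_v{A(v)\over E(v)}.
$$

\subsection{The optimal degeneration.}

There is nothing to prove if $\delta\geq r$. So for the rest of the paper we assume $\delta<r$, and we set
$$
\lambda={\delta\over n+1}\in(0,1),\qquad \epsilon=r-\delta>0.
$$
By \cite{LXZ}, Theorems 1.2 and 1.8, $\delta$ is rational, and there is a prime divisor over $M$ whose valuation $v$ satisfies $A(v)=\lambda E(v)$. Moreover $(M,{\epsilon\over l}\dv\,\Phi)$ is K-semistable for a general form $\Phi$ of sufficiently divisible degree $l$. Let $Z\subset M$ be the center of $v$, and take $\Phi$ not vanishing on $Z$. Then $v$ computes the stability threshold of this pair, which is $1$. By \cite{BX}, Theorem 4.1, and \cite{LWX}, Lemma 3.1, $v$ defines a special test configuration of the pair with K-semistable central fiber.

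Let $S={\rm gr}_vR$ and $Y=\Spec S$. We write $\bar f\in S$ for the initial form of $f$. The ring $S$ is graded by the degree and also by the value of $v$, which we call the {\it weight}. The closure of a general hyperplane section in the test configuration is an ample $\Q$-Cartier Weil divisor, whose $r$-th multiple is anticanonical. Its non-negative multiples are Cohen-Macaulay (\cite{KM}, Corollary 5.25) and have no higher cohomology. So $S$ is the section ring of its restriction to the central fiber. Thus $Y$ is a cone with $\deg\Omega=r$, and $(Y,{\epsilon\over l}\dv\,\bar\Phi)$ is semistable:
\begin{equation}\label{Yss}
A(\eta)\ \geq\ \lambda E(\eta)+{\epsilon\over l}\,\eta(\bar\Phi)\qquad\hbox{for all valuations $\eta$ on }Y.
\end{equation}
The part of $S$ of weight zero is the homogeneous coordinate ring $R_Z$ of $Z$. Let $\fb\subset S$ be the ideal generated by the linear forms of $R_Z$. Then $\bar\Phi\in\fb^l$, and on $U=Y\setminus V(\fb)$ we have a morphism $\rho:U\to Z$.

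\medskip

Since $M$ is smooth, the Jacobian matrix gives an exact sequence of vector bundles
\begin{equation}\label{K}
0\to\cK\to O^{N+1}\to\cN\to0,\qquad \cN=\bigoplus_iO(d_i-1).
\end{equation}
Local sections of $\cK$ are vector fields of degree $-1$ on $X$. Let $b$ be the largest value of $v(f)-v(uf)$, for $0\neq f\in R$ and $u$ a section of $\cK$ regular at the generic point of $Z$. Equivalently, $-b$ is the least logarithmic order of such a field along $v$. Since $A(v)>0$, we have $b\geq1$.

Each such $u$ induces a derivation $\bar u$ of degree $-1$ and weight $-b$. It is regular over the open subset of $Z$ where $u$ is regular, and it becomes a derivation of $S$ after multiplication by a suitable element of $R_Z$. Weights are non-negative, so the $\bar u$ kill $R_Z$ and are locally nilpotent. They commute, because $[u,u']$ lowers $v$ by at most $b<2b$. Let $k\geq1$ be the dimension of their span over $\C(Y)$.

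Let ${\bf K}\subset\C(Y)$ be the subfield killed by all $\bar u$. Any $k$ independent derivations of $S$ obtained in this way generate a generically free action of $(\C^k,+)$. Hence $\C(Y)={\bf K}(y_1,\dots,y_k)$, these derivations are the $\pl/\pl y_i$, and $S\subset{\bf K}[y_1,\dots,y_k]$. By commutativity, every $\bar u$ is a ${\bf K}$-linear combination of the $\pl/\pl y_i$. Let $j(f)$ be the degree of $f$ in the variables $y_i$. Then $-j$ is a valuation on $Y$, and we put $E(j)=-E(-j)$.

\state{Lemma 1}{We have
$$
{\rm (a)}\ \ kb\leq A(v),\qquad{\rm (b)}\ \ E(j)\geq{k\over\lambda},\qquad
{\rm (c)}\ \ \lct(Y;\fb)\geq{\epsilon\over1-\lambda}.
$$}

{\it Proof.} (a) Choose $u_1,\dots,u_k$ with the $\bar u_i$ independent, and let $\pi$ be a uniformizer of $v$. The logarithmic fields $\pi^bu_i$ are independent modulo $\pi$. So the contraction of the volume form of $X$ with $u_1\wedge\cdots\wedge u_k$ has logarithmic order exactly $A(v)-kb$. This form is regular at the center of $v$, so its logarithmic order is non-negative.

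(b) An action of $(\C^k,+)$ preserves $\Omega$. So $\Omega=dy_1\wedge\cdots\wedge dy_k\wedge\Omega'$ with $\Omega'$ a form on ${\bf K}$, and $A(-j)=-k$. Since $j(\bar\Phi)=0$, (\ref{Yss}) gives $-k\geq-\lambda E(j)$.

(c) Let $c=\lct(Y;\fb)$, let $\eta$ be a valuation computing it with $\eta(\fb)=1$, and let $a$ be the height of $\fb$. On a klt variety, the threshold of an ideal is at most the codimension of any component of its zero set (\cite{Ko}, 18.22). So $a\geq c$. As $S$ is Cohen-Macaulay, $a$ general linear forms in $\fb$ form a regular sequence. Now (\ref{regular}) and (\ref{Yss}) give $c\geq\lambda a+\epsilon\geq\lambda c+\epsilon$. This proves the lemma.

\section{The adjunction formula with valuations.}

We wish to compare $v$ with a valuation on the ambient space. An extension exists once the equations $F_i$ are given a large enough value $\tau$, but the resulting estimate loses $\gamma\tau$. The point is that $\tau$ can be lowered all the way to $b$.

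\state{Theorem 2}{The valuation $v$ satisfies $E(v)-A(v)\leq\gamma b$.}

{\it Proof.} Choose a maximal minor $J$ of the Jacobian matrix with $v(J)=0$. Let $x'$ be the $n+1$ coordinates which do not index its columns. Then $(x',F)$ are \'etale coordinates where $J\neq0$. Let $\pl'_a$ and $D_i$ be the dual vector fields. Taylor expansion in $F$ embeds $P$ in $R[1/J][[T_1,\dots,T_s]]$:
$$
f\mapsto\sum_\alpha f_\alpha T^\alpha,\qquad f_\alpha={1\over\alpha!}D^\alpha f\big|_X,\qquad\deg T_i=d_i.
$$
For $\tau>0$ put $w_\tau(f)=\min_\alpha\big(v(f_\alpha)+\tau|\alpha|\big)$. Taking initial forms embeds ${\rm gr}_{w_\tau}P$ in $S[1/\bar J][T]$. \'Etale locally, $w_\tau$ is the product valuation on $X\times\C^s$. So $A(w_\tau)=A(v)+s\tau$ for rational $\tau$.

\medskip

Call $\tau>b$ {\it admissible} if each homogeneous $g\in R$ has a homogeneous lift $\tilde g\in P$ with $w_\tau(\tilde g)=v(g)$. It is enough to check this for finitely many $g$ whose initial forms generate $S$. Hence all large $\tau$ are admissible, and any number larger than an admissible one is admissible.

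Let $\tau$ be admissible, and let $(g_\mu)$ be a homogeneous basis of $R$ compatible with $v$. The products $\tilde g_\mu F^\alpha$ form a basis of $P$. Their initial forms are $\bar g_\mu T^\alpha$ plus terms of higher order in $T$, and so are linearly independent. This has two consequences. First, the filtration by the order in $T$ degenerates ${\rm gr}_{w_\tau}P$ to $S[T]$. Second, $E(w_\tau)=E(v)+\tau\sum1/d_i$. The semistability of $\C^{N+1}$ gives $A(w_\tau)\geq E(w_\tau)$, that is,
$$
E(v)-A(v)\leq\gamma\tau
$$
for all rational admissible $\tau$. Let $\tau_0$ be the infimum of the admissible numbers. We assume $\tau_0>b$ and derive a contradiction.

\medskip

For fixed $g\in R_m$, the lifts with $w_\tau(\tilde g)\geq v(g)$ form non-empty affine subspaces of $P_m$, which decrease as $\tau\downarrow\tau_0$. They stabilize, so $\tau_0$ is admissible. Put $\tilde S={\rm gr}_{w_{\tau_0}}P$ and $\tilde Y=\Spec\tilde S$. The ring $\tilde S$ contains $R_Z$ and the $T_i$. Consider
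$$
\Delta={\epsilon\over l}\,\dv\,\bar\Phi+\sum_i\Big(1-{\lambda\over d_i}\Big)\dv\,T_i .
$$
The pair $(Y\times\C^s,\Delta)$ is semistable with the same $\lambda$. Indeed, for valuations invariant under $(\C^\times)^s$, condition (\ref{ss}) reduces to (\ref{Yss}). Since $(\tilde Y,\Delta)$ degenerates to this pair, $\tilde Y$ is a cone and $(\tilde Y,\Delta)$ is semistable.

Suppose that every $\pl/\pl T_i$ preserved $\tilde S$. Setting $T=0$ maps $\tilde S$ into $S$, so we would have $\tilde S\subset S[T]$, with equality by counting dimensions. Then the generators of $S$ would be initial forms containing no $T$, and numbers slightly below $\tau_0$ would be admissible. Hence some $\pl=\pl/\pl T_i$ does not preserve $\tilde S$. We fix this index $i$.

\medskip

We claim that $\ell^{d_i-1}\pl$ preserves $\tilde S$ for every linear form $\ell\in R_Z$. We have
$$
{\pl\over\pl x_a}=\sum_h{\pl F_h\over\pl x_a}D_h+\pl'_a,
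$$
where the last term is omitted if $x_a$ is not among the $x'$. The last term lowers $w_{\tau_0}$ by at most $b<\tau_0$. Hence $\tilde S$ is preserved by
$$
\xi_a=\sum_h{\pl F_h\over\pl x_a}\Big|_Z\,{\pl\over\pl T_h}.
$$
Given a prime divisor of $\tilde Y$, choose a linear form $\ell_0\in R_Z$ of least order along it. The matrix $\big(\ell_0^{1-d_h}\,\pl F_h/\pl x_a|_Z\big)$ is regular at the generic point of the divisor. It has rank $s$ there, because $M$ is smooth. So $\ell_0^{d_i-1}\pl$ is a regular combination of the $\xi_a$ at that point, and hence so is $\ell^{d_i-1}\pl$. The claim follows by normality.

Let $j_i(f)$ be the degree of $f\in\tilde S$ in $T_i$. The derivation $\ell^{d_i-1}\pl$ has degree $-1$, so the kernel of its $a$-th power has codimension at most $\dim\tilde S_{m-a}$ in $\tilde S_m$. By (\ref{count}),
\begin{equation}\label{ji}
E(j_i)\leq1.
\end{equation}

Let $D$ be a prime divisor of $\tilde Y$ along which $\pl$ has a pole, and let $-\kappa\leq-1$ be the logarithmic order of $\pl$ along $D$. The divisor $D$ is $\C^\times$-invariant. By the claim, all linear forms of $R_Z$ vanish on it, so $E(\ord_D)\geq1$. Define
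$$
\eta(f)=\min_{a\geq0}\ \ord_D(\pl^af).
$$
This is the valuation obtained by restricting $\ord_{D\times\C}$ along the flow $\psi:\tilde Y\times\C\dashrightarrow\tilde Y$ of $\pl$. The flow is an action of $(\C,+)$ on $\{\ell\neq0\}$, so it preserves the volume form $\Omega$ of $\tilde Y$. If $\theta$ is the coordinate on $\C$, then
$$
\psi^*\Omega=\Omega+d\theta\wedge\iota_\pl\Omega,
$$
which has logarithmic order $1-\kappa$ along $D\times\C$. Logarithmic forms pull back to logarithmic forms, so $A(\eta)\leq1-\kappa$.

On the other hand, $\eta(f)\geq\ord_D(f)-\kappa j_i(f)$. Using bases compatible with both $\ord_D$ and $j_i$, and (\ref{ji}), we get $E(\eta)\geq1-\kappa$. Finally $\eta(T_h)\geq0$ for all $h$, and $\eta(\bar\Phi)\geq l$. The semistability of $(\tilde Y,\Delta)$ now gives
$$
1-\kappa\ \geq\ \lambda(1-\kappa)+\epsilon .
$$
This is impossible, since $\kappa\geq1$, $\lambda<1$ and $\epsilon>0$. Theorem 2 is proved.

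\section{The foliation by leading vector fields.}

Lemma 1(b) says that $E(j)>k$. We now show that this cannot happen when the base locus $V(\fb)$ is small.

\state{Theorem 3}{If $\lct(Y;\fb)>k+1$, then $E(j)\leq k$.}

We assume $\lct(Y;\fb)>k+1$ throughout \S\S4.1--4.3. In particular $V(\fb)$ has codimension at least $k+2\geq3$, and therefore $\dim Z\geq2$.

\subsection{A lifting lemma.}

\state{Lemma 2}{Let $\cL$ be a reflexive sheaf of rank one on $Y$, and let $1\leq q\leq k$. Then the map induced by (\ref{K}),
$$
{\textstyle\bigwedge^q}(\C^{N+1})^*\otimes H^0(Y,\cL)\ \to\ H^0\big(U,\rho^*{\textstyle\bigwedge^q}\cK^*\otimes\cL\big),
$$
is surjective.}

{\it Proof.} By \cite{BCHM} there is a small projective birational morphism $\pi:Y'\to Y$ such that the strict transform $\cL'$ of $\cL$ is $\Q$-Cartier and $\pi$-ample. The variety $Y'$ is klt, and the sheaf $\cL'$ is Cohen-Macaulay (\cite{KM}, Corollary 5.25). By Kawamata-Viehweg vanishing, $R\pi_*\cL'=\cL$.

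Since $\pi$ is crepant, $\fb O_{Y'}$ also has threshold greater than $k+1$. So its zero set has codimension at least $k+2$. Therefore
$$
H^a_{V(\fb)}(Y,\cL)=H^a_{\pi^{-1}V(\fb)}(Y',\cL')=0\qquad\hbox{for }a\leq k+1.
$$
As $Y$ is affine, it follows that $H^0(U,\cL)=H^0(Y,\cL)$, and that $H^a(U,\cL)=0$ for $1\leq a\leq k$.

The sequence (\ref{K}) gives a locally split resolution of $\bigwedge^q\cK^*$, whose $a$-th term is $\Sym^a\cN^*\otimes\bigwedge^{q-a}(\C^{N+1})^*$, for $0\leq a\leq q$. All these terms pull back to trivial bundles on $U$. Tensoring with $\cL$ and using the vanishing just proved gives the lemma.

\subsection{The space of leaves.}

Fix a non-zero linear form $\ell\in R_Z$. Then ${\bf K}={\bf K}_0(\ell)$, where ${\bf K}_0$ consists of the elements of degree zero. The field ${\bf K}_0$ contains $\C(Z)$ and has transcendence degree $p=n-k\geq2$. Choose a smooth projective model $B$ of ${\bf K}_0$ with a morphism to $Z$. We keep the names $H$ and $\cK$ for the pull-backs to $B$. The map $u\mapsto\bar u$ defines a quotient of $\cK$ of rank $k$ over ${\bf K}_0$.

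After blowing up $B$ we may assume two things. First, this quotient extends to a locally free quotient $\cK\to\cE$. Second, the rational map $\varphi:Y\dashrightarrow B$ sends no prime divisor into codimension two or more. Indeed, only finitely many divisors are contracted, and their valuations restrict to divisorial valuations of ${\bf K}_0$, which we extract. Let $D_\infty$ be the sum of the finitely many prime divisors of $B$ which are not dominated by a divisor of $Y$.

Since $Y\setminus U$ contains no divisor, $\dv\,\ell$ is the pull-back under $\varphi$ of a member of $|H|$. Hence
\begin{equation}\label{inv}
S_m\cap{\bf K}=\bigcup_{c\geq0}H^0(B,mH+cD_\infty).
\end{equation}

Let $0\neq f\in S_m$ and $j=j(f)$. The {\it symbol} of $f$ is the symmetric form
$$
\sigma(f)(u_1,\dots,u_j)=\bar u_1\cdots\bar u_jf.
$$
It is non-zero, takes values in ${\bf K}$, and is regular on $U$. So it is a rational section of $\Sym^j\cE^*\otimes O((m-j)H)$ on $B$, with poles only on $D_\infty$.

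Both $j$ and the order of these poles are $O(m)$. For $j$, this holds because the weights in $S_m$ are $O(m)$ and each $\bar u$ lowers the weight. For a component $D$ of $D_\infty$, choose a frame of $\cK$ at the generic point of its image in $Z$. The coefficients of $\sigma(f)$ in this frame are elements of $S$ of degree $O(m)$, divided by the $j$-th power of a fixed element of $R_Z$. Since $S$ is finitely generated, any fixed extension of $\ord_D$ to $\C(Y)$ is at least $-O(m)$ on these coefficients.

We may therefore fix an integer $c_0$ such that, with $L=H+c_0D_\infty$,
\begin{equation}\label{symbol}
\sigma(f)\in H^0\big(B,\Sym^j\cE^*\otimes O(mL-jH)\big)\qquad\hbox{for all }f\in S_m,\quad j=j(f).
\end{equation}
In particular $S_m\cap{\bf K}=H^0(B,mL)$. A rational function invariant under a unipotent group acting on an affine variety is a quotient of regular invariants. So $L$ is big. By (\ref{inv}),
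\begin{equation}\label{vol}
\vol(L+cD_\infty)=\vol(L)\qquad\hbox{for all }c\geq0.
\end{equation}

\state{Lemma 3}{Let $Q$ be a non-zero torsion-free quotient of $\cE$. Then $\det Q+cD_\infty$ is effective for some $c$.}

{\it Proof.} Let $q\leq k$ be the rank of $Q$. Write $\det Q=O(D_Q)$, and let $\cL=O_Y(\varphi^*D_Q)$. Outside a set of codimension two, $\varphi$ is a morphism into the locus where $Q$ is locally free. So $\bigwedge^q\cK\to\det Q$ gives a non-zero section of $\rho^*\bigwedge^q\cK^*\otimes\cL$ on $U$, of degree zero. By Lemma 2, the graded module $H^0(Y,\cL)$ is non-zero in degree zero.

Let $g$ be a non-zero element of this module of least degree $-a\leq0$. Outside codimension two, $\cL$ has local generators in ${\bf K}_0$. So $u\mapsto\bar ug$ is a section of $\rho^*\cK^*\otimes\cL$ on $U$, of degree $-a-1$. It vanishes, by Lemma 2 with $q=1$ and the minimality of the degree. Thus $g\ell^a\in{\bf K}_0$. The divisor $\dv(g\ell^a)+D_Q$ has effective pull-back to $Y$, so it is effective away from $D_\infty$. This proves the lemma.

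\subsection{Proof of Theorem 3.}

By Fujita's approximation theorem there is a sequence of smooth birational models $B'\to B$, with ample $\Q$-divisors $G$, such that $L-G$ is effective and $G^p\to\vol(L)$. We omit pull-backs from the notation, and $o(1)$ refers to this sequence.

We use the following form of Siu's inequality (\cite{BFJ}, Corollary 3.4). Suppose that $W$ is nef and big, $W-G$ is pseudo-effective, and $W\pm\Theta$ are nef. Then
\begin{equation}\label{siu}
\vol(G+t\Theta)\ \geq\ G^p+p\,t\,G^{p-1}\Theta-Ct^2\qquad(0\leq t\leq1),
\end{equation}
where $C$ depends only on $p$ and on an upper bound for $W^p$.

Take $\Theta=D_\infty$ and use (\ref{vol}). Then take $\Theta=L$, and use $\vol(G+tL)\leq(1+t)^p\vol(L)$ and $G^{p-1}L\geq G^p$. We obtain
\begin{equation}\label{orth}
G^{p-1}D_\infty=o(1),\qquad G^{p-1}L=G^p+o(1),\qquad G^{p-1}H=G^p+o(1).
\end{equation}

\medskip

Next we show that the minimal slope of $\cE$ on $B'$, with respect to $G$, satisfies
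\begin{equation}\label{slope}
\mu_{\min,G}(\cE)\ \geq\ -o(1).
\end{equation}
Suppose that $Q'$ is a torsion-free quotient of $\cE$ on $B'$ of negative degree. Let $Q$ be the corresponding quotient on $B$. On a higher smooth model $B''$ the corresponding quotient $Q''$ is locally free, and $\deg_GQ'=G^{p-1}\det Q''$.

Put $e=\sum(d_i-1)$. By (\ref{K}), the divisor $\Gamma''=\det Q''+eH$ is the determinant of a quotient bundle of $O^{N+1}$, so it is free of base points. Let $\Gamma=\det Q+eH$ be its push-forward to $B$. By the negativity lemma, $\Gamma-\Gamma''$ is effective and exceptional over $B$.

The numbers $G^{p-1}\Gamma''<e\,G^{p-1}H$ are bounded. So by Siu's bigness criterion, $c_1G-\Gamma''$ is big for a constant $c_1$ independent of $G$ and $Q'$. Thus $\Gamma$ and $c_1L-\Gamma$ are both pseudo-effective, and $\Gamma$ lies in a finite set of numerical classes on $B$. By Lemma 3, there is then a single constant $c_2$ such that $\det Q+c_2D_\infty$ is pseudo-effective for all these $Q$.

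Put $\Theta=c_2D_\infty+\Gamma-\Gamma''$. Then $\det Q''+\Theta$ is pseudo-effective, so $\deg_GQ'\geq-G^{p-1}\Theta$. Exceptional effective divisors do not increase the volume of a pull-back, so $\vol(G+t\Theta)\leq\vol(L)$ by (\ref{vol}). We apply (\ref{siu}) with $W=W_0+\Gamma''$, where $W_0$ is a fixed sufficiently ample divisor on $B$. Here $W^p\leq\vol(W_0+c_1L)$ is bounded. We get $G^{p-1}\Theta\leq o(1)$, uniformly in $Q'$, and (\ref{slope}) follows.

\medskip

Now fix one $G$, and let $d$ be large and divisible. Choose general members $G_0,\dots,G_p$ of $|dG|$. Adding the fixed divisor $d(L-G)$ to each, we obtain elements $h_0,\dots,h_p$ of $H^0(B,dL)=S_d\cap{\bf K}$. Let $\Sigma$ be the smooth curve $G_1\cap\cdots\cap G_{p-1}$. By the restriction theorem of Mehta-Ramanathan and Flenner \cite{Fl},
$$
\mu_{\min}(\cE|_\Sigma)=d^{p-1}\mu_{\min,G}(\cE).
$$

Let $0\neq f\in S_m$ and $j=j(f)$. Let $\alpha_1$ be the order of the section (\ref{symbol}) along $G_1$. Divide by the $\alpha_1$-th power of the equation of $G_1$, restrict to $G_1$, and let $\alpha_2$ be the order of the result along $G_1\cap G_2$. Continuing in this way, we obtain $\alpha_1,\dots,\alpha_{p-1}\geq0$ and a non-zero section on $\Sigma$. Let $\alpha_0$ and $\alpha_p$ be the largest multiples of the disjoint divisors $G_0|_\Sigma$ and $G_p|_\Sigma$ on which this section vanishes. Then the bundle
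$$
\Sym^j\cE^*\otimes O\Big(mL-jH-d\sum_{i=0}^p\alpha_i\,G\Big)\Big|_\Sigma
$$
has a non-zero section. In characteristic zero, the maximal slope of $\Sym^j\cE^*|_\Sigma$ is $-j\mu_{\min}(\cE|_\Sigma)$. Using (\ref{orth}), (\ref{slope}) and $j=O(m)$, we conclude that
\begin{equation}\label{T}
j+d\sum_{i=0}^p\alpha_i\ \leq\ (1+o(1))\,m,
\end{equation}
where the term $o(1)$ depends only on $G$.

It remains to average (\ref{T}). Filter $S_m$ first by $j$, and then lexicographically by $(\alpha_1,\dots,\alpha_{p-1})$. Each graded piece is a space of sections on $\Sigma$. In each piece choose a basis compatible with both $\alpha_0$ and $\alpha_p$. This gives $\dim S_m$ basis elements in all.

Since $\sigma(h_if)=h_i\sigma(f)$, multiplication by $h_i^a$ maps the graded space of $S_{m-ad}$ injectively into the span of the basis elements with $\alpha_i\geq a$. So, for each $i$, the sum of $\alpha_i$ over the basis is at least $\sum_{a\geq1}\dim S_{m-ad}$. Now sum (\ref{T}) over the basis, multiply by $(n+1)/(m\dim S_m)$, and let $m\to\infty$. By (\ref{count}),
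$$
E(j)+(p+1)\ \leq\ (1+o(1))(n+1).
$$
Passing to the limit in $G$ gives $E(j)\leq n-p=k$. Theorem 3 is proved.

\subsection{Proof of Theorem 1.}

Since $A(v)=\lambda E(v)$, Theorem 2 and Lemma 1(a) give
$$
(1-\lambda)E(v)\ \leq\ \gamma b\ \leq\ {\gamma\lambda E(v)\over k}.
$$
By Lemma 1(b) and Theorem 3, we have $\lct(Y;\fb)\leq k+1$. Together with Lemma 1(c), this yields
\begin{equation}\label{two}
(1-\lambda)\,k\leq\gamma\lambda,\qquad r-(n+1)\lambda=\epsilon\leq(1-\lambda)(k+1).
\end{equation}
As $k\geq1$, the last expression is at most $2\gamma\lambda$. It is also at most $\gamma\lambda+1-\lambda$. Hence
$$
\lambda\geq{r\over n+1+2\gamma}\qquad\hbox{and}\qquad\lambda\geq{r-1\over n+\gamma}.
$$
Thus $\delta=(n+1)\lambda\geq t_0$, and Theorem 1 is proved.

\medskip

{\it Remark.} One always has $\delta(M,H)\leq n+1$, as a hyperplane section shows. So Theorem 1 determines $\delta(M,H)$ asymptotically whenever $\sum(d_i-1)=o(n)$.

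\medskip

{\it Remark.} The first inequality in (\ref{two}), with $k\geq1$ and $\lambda<r/(n+1)$, forces $r\gamma>\sum(d_i-1)$. So $M$ is K-semistable, and $R(M)=1$, whenever $r\gamma\leq\sum(d_i-1)$. This includes every smooth $M$ with $r\leq\min d_i$.

\medskip

{\it Remark.} The proof shows that the optimal degeneration of a K-unstable smooth complete intersection would have to satisfy
$$
\lct(Y;\fb)\leq k+1,\qquad 1\leq k<{r\gamma\over\sum(d_i-1)}\leq{r\over2}.
$$
Excluding such degenerations would give K-semistability in all cases. We have not been able to do so.

\end{document}
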